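\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{{\rm i}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bI}{{\bf I}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{Almost global existence for Hamiltonian PDEs on general tori
by adiabatic switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the abstract theorem of Bambusi, Feola and Montalto
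on almost global existence for semilinear Hamiltonian PDEs on flat tori. The
iterative normal form is replaced by a single canonical map, the flow obtained
by switching the nonlinearity on slowly. The new Hamiltonian is given by an
exact formula, and its non-resonant coefficients are small by integration by
parts. No homological equation is solved, and one weighted norm controls the
low and the high modes together.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Hamiltonian PDE with an elliptic equilibrium at the origin, and an
initial datum of size $\epsilon$ in a high Sobolev norm. One speaks of almost
global existence when, for every $r$, the solution keeps size $O(\epsilon)$ in
that norm up to times $\epsilon^{-r}$, provided the Sobolev index is large
enough.

The first results of this type \cite{Bou96,Bam03,BG06} concern mostly one space
dimension, and they were extended to Zoll manifolds in \cite{BDGS}. The method of
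\cite{Bam03,BG06,BDGS} needs a lower bound on the small divisors in terms of the
\emph{third} largest index involved. On a general torus one only expects
\begin{equation}\label{weak}
|\omega_{j_1}\pm\dots\pm\omega_{j_q}|\geq
\gamma\,\big(1+\max_l|j_l|\big)^{-\tau}
\end{equation}
for the combinations which do not vanish, so that dividing by a small divisor
costs derivatives.

Bambusi, Feola and Montalto \cite{BFM} proved that \eqref{weak} is enough when
the modes can be grouped into well separated clusters, as in Bourgain's lemma
\cite{Bou99,BM}. They applied their abstract theorem to Schr\"odinger, beam and
quantum hydrodynamic equations, and to the stability of plane waves. Their proof
builds a block normal form by a sequence of Lie transforms, following two kinds
of remainder along the iteration. It then treats the low modes by superactions
and the high modes by the propagator of a time dependent linear system. The same
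scheme is used in \cite{BFLM} on manifolds with integrable geodesic flow. The
papers \cite{BFG,BBGI} do without Bourgain's clusters, but they obtain stability
only in a norm weaker than the one assumed on the datum.

\medskip

In the present paper we prove the theorem of \cite{BFM} (Theorem \ref{main}
below) by a different method. Let $H=H_0+P$, with $H_0$ quadratic. Take a smooth
function $\chi$ which goes from $0$ to $1$ on $[0,1]$, and let $\Psi^t$ be the
flow of $H_0+\chi(t/\lambda)P$. The energy balance along this flow reads
\begin{equation}\label{idea}
H\circ\Psi^\lambda=H_0+\int_0^1\chi'(t)\,P\circ\Psi^{\lambda t}\,dt\ .
\end{equation}
\emph{The right hand side is already a normal form.} Indeed, the coefficient of
a monomial with divisor $\varpi$ is the Fourier transform, at $\lambda\varpi$, of
a smooth compactly supported function. It is therefore negligible when
$\lambda|\varpi|$ is large. We choose $\lambda=\epsilon^{-1/2}$, which is much
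shorter than the local existence time $\epsilon^{-1}$. Thus $\Psi^\lambda$ is
controlled by Gronwall's lemma alone.

This removes the homological equation, the Lie transforms, the estimates on
Poisson brackets and the iteration of remainders. The normal form theorem needs
no assumption on the frequencies and no splitting into low and high modes. The
hypotheses on the frequencies enter in one elementary inequality (Lemma
\ref{weight}), and one energy estimate ends the proof. Apart from standard facts
on ordinary differential equations, no outside result is used.

\medskip

Slow switching of an interaction is an old idea, going back to Ehrenfest. It is
used in quantum field theory \cite{GML}, in semiclassical quantization
\cite{SC}, and for the computation of slow manifolds, with estimates to all
orders, in \cite{GMO}. We do not know of an earlier use of it for almost global
existence. Two other ingredients are borrowed. The smallness of monomials with
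three high modes comes from \cite{Bam03,BG06}. The use of momentum conservation
and cluster separation in Case 3 of Lemma \ref{weight} comes from
\cite[Lemma 3.16]{BFM}. We also recall that Faou and Gr\'ebert \cite{FG}
simplified the classical theory in another way, for reversible equations, by
constructing a modified Sobolev norm degree by degree.

Finally, one hypothesis in the 2022 preprint of \cite{BFM} is displayed in a
weaker form than the one its proof uses. We state it in the form which is used.
Appendix \ref{counter} shows that the theorem would be false otherwise.

\section{The abstract theorem}

\subsection{Phase space}

For $j\in\Z^d$ put $\jap{j}:=1+|j|$. Let $\ell^2_s$ be the space of complex
sequences $u=(u_j)_{j\in\Z^d}$ with
\[
\|u\|_s^2:=\sum_{j\in\Z^d}\jap{j}^{2s}|u_j|^2<\infty\ .
\]
We regard it as a real Hilbert space, and write $B_s(R)$ for its open ball of
radius $R$ about $0$. We set $u_{(j,+)}:=u_j$ and $u_{(j,-)}:=\bar u_j$, which
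identifies $\ell^2_s$ with the space of real sequences of \cite{BFM}. A real
function $F$ has the Hamiltonian vector field $X_F$, with components
$(X_F)_j:=\im\,\partial F/\partial\bar u_j$.

A multi-index of length $q$ is an ordered list $\bJ=(J_1,\dots,J_q)$, with
$J_l=(j_l,\sigma_l)\in\Z^d\times\{\pm1\}$. For any real sequence
$f=(f_j)_{j\in\Z^d}$ we write
\[
u_{\bJ}:=u_{J_1}\cdots u_{J_q}\ ,\qquad
\cM(\bJ):=\sum_{l=1}^q\sigma_lj_l\ ,\qquad
f(\bJ):=\sum_{l=1}^q\sigma_lf_{j_l}\ .
\]
Reversing all the signs of $\bJ$ gives $\bar\bJ$. The multi-indexes of length $q$
with $\cM(\bJ)=0$ form the set $\cI_q$. We denote by
$\mu_1\geq\mu_2\geq\dots\geq\mu_q$ the numbers $\jap{j_l}$ in decreasing order.
Note that
\begin{equation}\label{mu12}
\mu_1\leq q\mu_2\qquad\text{for }\bJ\in\cI_q\ .
\end{equation}

\subsection{The class of perturbations}

\begin{definition}{\bf (Perturbations).}\label{class}
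A real valued function $P$ is of class $\cP$ if the following holds.
\begin{itemize}
\item For each $s>d/2$, both $P$ and $X_P$ are smooth near the origin of
$\ell^2_s$, and $X_P$ takes values in $\ell^2_s$.
\item For each $q$, the Taylor term of degree $q$ of $P$ at the origin is
$\sum_{\bJ\in\cI_q}P_{\bJ}u_{\bJ}$, with symmetric coefficients such that
$\sup_{\bJ\in\cI_q}|P_{\bJ}|<\infty$.
\end{itemize}
\end{definition}

We study the Cauchy problem
\begin{equation}\label{Cauchy}
\dot u=X_H(u)=\im\omega u+X_P(u)\ ,\qquad u(0)=u_0\ ,
\end{equation}
where $H=H_0+P$, $H_0:=\sum_j\omega_j|u_j|^2$ with $\omega_j\in\R$, and
$(\omega u)_j:=\omega_ju_j$.

\subsection{Statement of the main result}

\begin{hypothesis}\label{hyp1}
The frequencies have the following three properties.
\begin{itemize}
\item[F.1] For some $C_1>0$ and $\beta>1$, one has
$C_1^{-1}|j|^\beta\leq\omega_j\leq C_1|j|^\beta$ when $|j|$ is large.
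\item[F.2] For each $q\geq3$ there are $\gamma_q>0$ and $\tau_q$ such that, for
all large $N$ and all $\bJ$ of length $q$ with $\max_l|j_l|\leq N$,
\[
\text{either}\quad\omega(\bJ)=0\quad\text{or}\quad
|\omega(\bJ)|\geq\gamma_qN^{-\tau_q}\ .
\]
\item[F.3] There are $C_2,C_3,\delta>0$ and a partition of $\Z^d$ into clusters
$\Omega_\alpha$ such that:
\begin{itemize}
\item[F.3.1] $\jap{i}\leq C_2\jap{j}$ if $i$ and $j$ lie in the same cluster;
\item[F.3.2] $|i-j|+|\omega_i-\omega_j|\geq C_3(|i|^\delta+|j|^\delta)$ if they
lie in different clusters.
\end{itemize}
\end{itemize}
\end{hypothesis}

\begin{hypothesis}\label{hyp2}
If $\omega_{j_1},\dots,\omega_{j_l}$ are pairwise different, then
$k_1\omega_{j_1}+\dots+k_l\omega_{j_l}\neq0$ for every
$k\in\Z^l\setminus\{0\}$.
\end{hypothesis}

Equivalently, $\omega(\bJ)=0$ only if the entries of $\bJ$ can be grouped in
pairs with equal frequencies and opposite signs.

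\begin{remark}\label{compare}
Condition F.3.1 covers both kinds of clusters allowed in \cite{BFM}: those in a
fixed ball and the dyadic ones. Their condition (NR.1) is not needed here.
Hypothesis \ref{hyp2} is their condition (NR.2), which in the preprint is
displayed only for $k_i=\pm1$. The proof of \cite[Lemma 4.1]{BFM} uses it for
all integers $k_i$, when it asserts that resonant monomials commute with the
superactions. This cannot be avoided, see Appendix \ref{counter}.
\end{remark}

The following is \cite[Theorem 2.9]{BFM}.

\begin{theorem}\label{main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}, and let $P\in\cP$ have a zero of
order at least $3$ at the origin. For each integer $r\geq1$ there is an integer
$s_r$ such that, for each $s\geq s_r$, there are $\epsilon_0,C>0$ with the
following property. If $0<\epsilon:=\|u_0\|_s<\epsilon_0$ and
$T_\epsilon:=\epsilon^{-r}$, then \eqref{Cauchy} has a unique solution
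\[
u\in C^0([-T_\epsilon,T_\epsilon];\ell^2_s)\cap
C^1([-T_\epsilon,T_\epsilon];\ell^2_{s-\beta})\ ,
\]
and
\[
\sup_{|t|\leq T_\epsilon}\|u(t)\|_s\leq C\epsilon\ .
\]
\end{theorem}

\section{Normal form}\label{NF}

We work in finite dimension, with uniform bounds, and pass to the limit at the
end of Section \ref{dyn}. Fix an integer $n\geq3$ and $s>d/2$. Let $\Pi_L$ be the
projector on the modes $|j|\leq L$, and let $E_L$ be its range, with the norm
$\|\cdot\|_s$. In this section all balls are taken in $E_L$, and all indexes
satisfy $|j|\leq L$. For $\lambda\geq1$ define on $E_L$
\begin{equation}\label{K}
K:=\lambda H_0+W\ ,\qquad W(y):=\lambda^3P(y/\lambda)\ .
\end{equation}
Then $X_W(y)=\lambda^2\Pi_LX_P(y/\lambda)$. Hence $u(t)$ solves the truncated
equation
\begin{equation}\label{trunc}
\dot u=\im\omega u+\Pi_LX_P(u)
\end{equation}
if and only if $y(t):=\lambda u(\lambda t)$ solves $\dot y=X_K(y)$.

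We write $a\lesssim b$ for $a\leq Cb$, and $a\simeq b$ if also $b\lesssim a$.
\emph{The constant $C$ never depends on $L$, on $\lambda$, or on the indexes.}
In this section it does not depend on the frequencies either.

\begin{theorem}{\bf (Normal form in one step).}\label{NFthm}
Let the $\omega_j$ be arbitrary real numbers, and let $P\in\cP$ have a zero of
order at least $3$ at the origin. There is $\rho>0$, independent of $L$ and
$\lambda$, and a canonical transformation $\cT$ such that $\cT$ and $\cT^{-1}$
are defined on $B_s(2\rho)$ and at most double the norm. On $B_s(\rho)$ one has
\[
K\circ\cT=\lambda H_0+Z\ ,
\]
and the Taylor terms $Z_q$ of $Z$ satisfy the following.
\begin{itemize}
\item[(i)] $X_Z=\sum_{q=3}^nX_{Z_q}+\cR$, with
$\|\cR(z)\|_s\lesssim\|z\|_s^n$.
\item[(ii)] For $3\leq q\leq n$ one can write
$Z_q=\sum_{\bJ\in\cI_q}Z_{\bJ}z_{\bJ}$, with
\[
|Z_{\bJ}|\lesssim\big(1+\lambda|\omega(\bJ)|\big)^{-2n}\ .
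\]
\end{itemize}
\end{theorem}

The next two subsections prove (i) and (ii) respectively.

\subsection{The transformation}

Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ for $t\leq0$ and $\chi=1$ for
$t\geq1$. Let $\Phi^t(z)$ be the solution of
\begin{equation}\label{switch}
\dot y=\im\lambda\omega y+\chi(t)X_W(y)\ ,\qquad y(0)=z\ .
\end{equation}
This is the flow of the Hamiltonian $\lambda H_0+\chi(t)W$, so $\Phi^t$ is
canonical. We define
\[
\cT:=\Phi^1\ .
\]

Choose $\rho_0>0$ such that $X_P$ and its first $n+1$ derivatives are bounded on
the ball of radius $\rho_0$ in $\ell^2_s$. Since $X_P$ vanishes to second order
at $0$ and $\lambda\geq1$, on $B_s(\rho_0)$ we have
\begin{equation}\label{XW}
\|X_W(y)\|_s\lesssim\|y\|_s^2\ ,\qquad
\|d^kX_W(y)\|\lesssim1\quad(1\leq k\leq n+1)\ .
\end{equation}
The maps $e^{\im\lambda\omega t}$ are isometries. So in the variable
$e^{-\im\lambda\omega t}y$ the whole vector field of \eqref{switch} obeys
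\eqref{XW}. Apply Gronwall's lemma to this equation and to its variational
equations. We get $\rho\in(0,\rho_0/4)$, independent of $L$ and $\lambda$, such
that for $0\leq t\leq1$ the maps $\Phi^t$ and $(\Phi^t)^{-1}$ are defined on
$B_s(2\rho)$, at most double the norm, and have derivatives $\lesssim1$ up to
order $n+1$.

Along \eqref{switch}, the time derivative of $\lambda H_0+\chi(t)W$ is
$\chi'(t)W$. Integrating over $[0,1]$ gives $K\circ\cT=\lambda H_0+Z$, with
\begin{equation}\label{Z}
Z=\int_0^1\chi'(t)\,W\circ\Phi^t\,dt\ .
\end{equation}
Since $\Phi^t$ is canonical,
\[
X_Z(z)=\int_0^1\chi'(t)\;d\big[(\Phi^t)^{-1}\big](\Phi^t(z))\,
X_W(\Phi^t(z))\,dt\ .
\]
Thus $\|d^nX_Z\|\lesssim1$ on $B_s(\rho)$. As $Z$ has a zero of order at least $3$
at the origin, (i) is Taylor's formula for $X_Z$.

\subsection{The Taylor coefficients}

Call a smooth function $a$ on $(-\infty,1]$ \emph{slow} if
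$|\partial_t^ka|\lesssim1$ for $0\leq k\leq2n$. The next lemma says that a
monomial $z_{\bJ}$ enters the flow with the phase
$e^{\im\lambda\omega(\bJ)t}$ and a slow amplitude.

\begin{lemma}\label{slow}
Let $y(t):=\Phi^t(z)$, $t\leq1$. For $1\leq q\leq n$, the Taylor term of degree
$q$ in $z$ of $y_{(j,\sigma)}(t)$ has the form
\begin{equation}\label{expy}
\sum_{\cM(\bJ)=\sigma j}a^\sigma_{\bJ}(t)\,
e^{\im\lambda\omega(\bJ)t}z_{\bJ}\ ,
\end{equation}
where $\bJ$ has length $q$ and the $a^\sigma_{\bJ}$ are slow. The same is true
for $W(y(t))$, with a sum over $\bJ\in\cI_q$.
\end{lemma}

\begin{proof}
We argue by induction on $q$. It is enough to treat $\sigma=+$, since we can
take $a^-_{\bJ}:=\overline{a^+_{\bar\bJ}}$. We set $a^\pm_{\bJ}:=0$ if
$|\cM(\bJ)|>L$. For $q=1$ the term is $e^{\im\lambda\omega_jt}z_j$, and $W(y(t))$
has no linear term.

Let $q\geq2$, and let $F$ be either $W$ or $(X_W)_j$. Put $m:=0$ in the first
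case and $m:=j$ in the second. The coefficients of degree $p$ of $W$ are
$\lambda^{3-p}P_{\bI}$, with $p\geq3$. Hence the Taylor terms of $F$ of degree
$p\leq n$ vanish for $p<2$, and otherwise have the form
\[
\sum_{\cM(\bI)=m}F_{\bI}\,y_{\bI}\ ,\qquad|F_{\bI}|\lesssim1\ .
\]
Substitute \eqref{expy} for each factor of $y_{\bI}$. Momenta and phases add, so
the term of degree $q$ of $F(y(t))$ is
\begin{equation}\label{expF}
\sum_{\cM(\bJ)=m}b_{\bJ}(t)\,e^{\im\lambda\omega(\bJ)t}z_{\bJ}\ ,\qquad
b_{\bJ}:=\sum F_{\bI}\,a^{\sigma_1}_{\bJ_1}\cdots a^{\sigma_p}_{\bJ_p}\ .
\end{equation}
The last sum runs over the ways of cutting $\bJ$ into $p\geq2$ consecutive
nonempty blocks $\bJ_1,\dots,\bJ_p$, and over the signs
$\sigma_1,\dots,\sigma_p$. These data determine $\bI$, whose $l$-th entry is
$(\sigma_l\cM(\bJ_l),\sigma_l)$. So there are at most $4^q$ terms, and each
involves only blocks shorter than $q$. By induction $b_{\bJ}$ is slow. For $F=W$
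this is the last claim of the lemma.

Now take $F=(X_W)_j$. Since $\chi$ vanishes for $t\leq0$, Duhamel's formula can be
written, for all $t\leq1$, as
\[
y_j(t)=e^{\im\lambda\omega_jt}z_j+
\int_0^1e^{\im\lambda\omega_j\theta}\,\chi(t-\theta)\,F(y(t-\theta))\,d\theta\ .
\]
Inserting \eqref{expF}, we obtain \eqref{expy} with
\[
a^+_{\bJ}(t)=\int_0^1e^{\im\lambda(\omega_j-\omega(\bJ))\theta}\,
(\chi b_{\bJ})(t-\theta)\,d\theta\ .
\]
The derivatives in $t$ fall only on $\chi b_{\bJ}$, and the exponential has
modulus one. Hence $a^+_{\bJ}$ is slow.
\end{proof}

\begin{proof}[{\bf End of the proof of Theorem \ref{NFthm}}]
By \eqref{Z} and Lemma \ref{slow} we can take
\[
Z_{\bJ}=\int_0^1\chi'(t)\,b_{\bJ}(t)\,e^{\im\lambda\omega(\bJ)t}\,dt\ ,
\]
with $b_{\bJ}$ slow. So $|Z_{\bJ}|\lesssim1$. When $\lambda|\omega(\bJ)|\geq1$ we
integrate by parts $2n$ times. There are no boundary terms, because $\chi'$
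vanishes to infinite order at $0$ and $1$. This proves (ii).
\end{proof}

\section{Dynamics and proof of the main result}\label{dyn}

From now on we assume Hypotheses \ref{hyp1} and \ref{hyp2}, and constants may
depend on the frequencies. Decreasing $\delta$ if necessary, we suppose
$\delta\leq1$. Given $r$, put
\[
n:=2r+1\ ,\qquad\tau:=1+\max(0,\tau_3,\dots,\tau_n)\ ,\qquad
\kappa:=\frac{\delta}{2\beta}<\frac12\ ,
\]
and fix
\begin{equation}\label{sr}
s\geq s_r:=d+\lceil2n\tau/\kappa\rceil\ .
\end{equation}

We first build a weight equivalent to $\jap{j}^{2s}$ which depends only on the
frequency for low modes, and only on the cluster for high modes. Let
\[
\xi_j:=(1+|\omega_j|)^{1/\beta}\ ,\qquad
\eta_j:=\min\{\jap{i}\ :\ i\text{ is in the cluster of }j\}\ .
\]
By F.1 and F.3.1 there is $A\geq1$ such that
$A^{-1}\jap{j}\leq\xi_j\leq A\jap{j}$ and
$A^{-1}\jap{j}\leq\eta_j\leq\jap{j}$. For a large parameter $N$ define
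\[
w_j:=\Big[\min\Big(\xi_j,\frac{N}{2A}\Big)\,
\max\Big(1,\frac{\eta_j}{N}\Big)\Big]^{2s}\ .
\]
This weight has three properties.
\begin{itemize}
\item[(w.1)] $w_j\simeq\jap{j}^{2s}$ uniformly in $N$, because
$\min(x,N)\max(1,x/N)=x$.
\item[(w.2)] For $\jap{j}\leq N$ the second factor is $1$, so $w_j$ depends only
on $\omega_j$.
\item[(w.3)] For $\jap{j}\geq N/2$ the first factor is $N/(2A)$, so $w_j$ depends
only on the cluster of $j$.
\end{itemize}

\begin{lemma}{\bf (Almost resonant monomials).}\label{weight}
Let $N$ be large, $3\leq q\leq n$, and let $\bJ\in\cI_q$ satisfy
$|\omega(\bJ)|<N^{-\tau}$. Then, uniformly in $N$,
\begin{equation}\label{wJ}
|w(\bJ)|\lesssim N^{-\kappa(s-d)}\,\mu_1^s\mu_2^s\mu_3^{s-d}\ .
\end{equation}
\end{lemma}

\begin{proof}
Order the entries so that $\jap{j_l}=\mu_l$. By (w.1) and \eqref{mu12} we always
have
\begin{equation}\label{trivial}
|w(\bJ)|\lesssim\mu_1^s\mu_2^s\ .
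\end{equation}

\noindent\emph{Case 1: $\mu_1\leq N$.} Since
$N^{-\tau}\leq\gamma_qN^{-\tau_q}$ for large $N$, F.2 gives $\omega(\bJ)=0$. By
Hypothesis \ref{hyp2} and (w.2), the terms of $w(\bJ)$ cancel in pairs.

\smallskip
\noindent\emph{Case 2: $\mu_3\geq N^\kappa$.} Here \eqref{wJ} follows from
\eqref{trivial}.

\smallskip
\noindent\emph{Case 3: $\mu_1>N$ and $\mu_3<N^\kappa$.} From $\cM(\bJ)=0$,
$|\omega(\bJ)|<1$ and F.1 we get
\begin{equation}\label{close}
|\sigma_1j_1+\sigma_2j_2|+|\sigma_1\omega_{j_1}+\sigma_2\omega_{j_2}|
\lesssim N^{\kappa\beta}=N^{\delta/2}\ .
\end{equation}
For large $N$ this has three consequences. First, $\mu_2\geq N/2$. Second,
$\sigma_1=-\sigma_2$, because $\omega_{j_1},\omega_{j_2}\gtrsim N^\beta$ by F.1.
Third, $j_1$ and $j_2$ lie in the same cluster, since otherwise the left hand
side of \eqref{close} would be $\gtrsim N^\delta$ by F.3.2. By (w.3) the first
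two terms of $w(\bJ)$ cancel, and
\[
|w(\bJ)|\lesssim\mu_3^{2s}\leq N^s\lesssim N^{-s}\mu_1^s\mu_2^s\ .
\]
This implies \eqref{wJ}.
\end{proof}

We now choose $N:=\lambda^{1/(2\tau)}$ and set
\[
Q(z):=\sum_jw_j|z_j|^2\ .
\]
By (w.1) there is $D\geq1$, independent of $L$ and $\lambda$, such that
$D^{-1}\|z\|_s^2\leq Q(z)\leq D\|z\|_s^2$.

\begin{lemma}{\bf (Energy estimate).}\label{energy}
Let $\lambda$ be large and let $Z$ be as in Theorem \ref{NFthm}. Every solution of
$\dot z=\im\lambda\omega z+X_Z(z)$ in $B_s(\rho)\cap E_L$ satisfies
\[
\Big|\frac{d}{dt}Q(z)\Big|\lesssim\lambda^{-n}\|z\|_s^3+\|z\|_s^{n+1}\ .
\]
\end{lemma}

\begin{proof}
The linear flow preserves $Q$, and for real $F$ one has
$dQ\,X_F=\im\sum_jw_j(\bar z_j\partial_{\bar z_j}-z_j\partial_{z_j})F$.
Therefore
\[
\frac{d}{dt}Q(z)=-\im\sum_{q=3}^n\sum_{\bJ\in\cI_q}w(\bJ)Z_{\bJ}z_{\bJ}
+dQ(z)\cR(z)\ .
\]
The last term is $O(\|z\|_s^{n+1})$ by Theorem \ref{NFthm}(i). We claim that
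\begin{equation}\label{coef}
|w(\bJ)Z_{\bJ}|\lesssim\lambda^{-n}\mu_1^s\mu_2^s\mu_3^{s-d}\ .
\end{equation}
If $|\omega(\bJ)|\geq N^{-\tau}=\lambda^{-1/2}$, then
$|Z_{\bJ}|\lesssim\lambda^{-n}$ by Theorem \ref{NFthm}(ii), and we use
\eqref{trivial}. Otherwise we use $|Z_{\bJ}|\lesssim1$ and Lemma \ref{weight},
noting that $N^{-\kappa(s-d)}\leq\lambda^{-n}$ by \eqref{sr}. This proves
\eqref{coef}, and Lemma \ref{young} gives the result.
\end{proof}

\begin{proof}[{\bf Conclusion of the proof of Theorem \ref{main}}]
Take $\lambda:=\epsilon^{-1/2}$, with $\epsilon$ small. Let $u^L$ solve
\eqref{trunc} with datum $\Pi_Lu_0$, and put $y(t):=\lambda u^L(\lambda t)$. Then
$\|y(0)\|_s\leq\lambda^{-1}$.

Consider an interval containing $0$ on which $|t|\leq\lambda^{n-2}$ and
$\|y(t)\|_s\leq5D\lambda^{-1}$. There $z:=\cT^{-1}(y)$ satisfies
$\|z\|_s\leq10D\lambda^{-1}<\rho$ and solves the Hamilton equations of
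$\lambda H_0+Z$. By Lemma \ref{energy},
$|\frac{d}{dt}Q(z)|\lesssim\lambda^{-n-1}$. So, for large $\lambda$,
\[
Q(z(t))\leq4D\lambda^{-2}+O(\lambda^{-3})\leq5D\lambda^{-2}\ ,
\]
and
\[
\|y(t)\|_s^2\leq4DQ(z(t))\leq20D^2\lambda^{-2}<(5D\lambda^{-1})^2\ .
\]
By continuity, $y$ exists and obeys this bound for all $|t|\leq\lambda^{n-2}$.
Since $\lambda^{n-1}=\epsilon^{-r}$, we have proved, for every $L$,
\begin{equation}\label{uL}
\|u^L(t)\|_s\leq5D\epsilon\qquad\text{for }|t|\leq\epsilon^{-r}\ .
\end{equation}

It remains to let $L\to\infty$. We may assume $5D\epsilon<\rho_0/2$. The field
$X_P$ is bounded and Lipschitz on $B_s(\rho_0)$. By Duhamel's formula and the
contraction principle, \eqref{Cauchy} has a unique maximal solution $u$ in this
ball. If $u$ is defined on $[0,T]$, with $T\leq\epsilon^{-r}$, Gronwall's lemma
bounds $\sup_{[0,T]}\|u-u^L\|_s$ by
\[
e^{C'T}\Big(\|(1-\Pi_L)u_0\|_s+\int_0^T\|(1-\Pi_L)X_P(u(t))\|_s\,dt\Big)\ ,
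\]
where $C'$ is the Lipschitz constant. This tends to $0$ as $L\to\infty$, by
dominated convergence. So $u$ satisfies \eqref{uL} on $[0,T]$. It therefore stays
in $B_s(\rho_0/2)$ and extends up to time $\epsilon^{-r}$. Negative times are
treated in the same way. Finally, $\dot u$ is continuous with values in
$\ell^2_{s-\beta}$, by the equation and F.1. The theorem follows, with $C=5D$.
\end{proof}

\appendix

\section{A multilinear estimate}

\begin{lemma}\label{young}
For $q\geq3$ and $s\geq d$ one has
\[
\sum_{\bJ\in\cI_q}\mu_1^s\mu_2^s\mu_3^{s-d}\,|z_{\bJ}|\lesssim\|z\|_s^q\ .
\]
\end{lemma}

\begin{proof}
At the cost of a factor $2^qq!$, we can fix the signs and assume
$\jap{j_l}=\mu_l$. The summand is then at most
\[
\jap{j_1}^s|z_{j_1}|\;\jap{j_2}^s|z_{j_2}|\;
\prod_{l=3}^q\jap{j_l}^{s-d}|z_{j_l}|\ .
\]
For fixed $j_3,\dots,j_q$, the relation $\cM(\bJ)=0$ makes $j_2$ an injective
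function of $j_1$. By Cauchy--Schwarz, the sum of the first two factors is at most
$\|z\|_s^2$. Each remaining sum is at most
$(\sum_j\jap{j}^{-2d})^{1/2}\|z\|_s$.
\end{proof}

\section{On the form of the non-resonance condition}\label{counter}

This appendix is not used in the proof. It shows that Theorem \ref{main} fails if
Hypothesis \ref{hyp2} is required only for $k_i=\pm1$.

Let $d=1$. For $j\neq-2$ put $\omega_j:=j^2+V_j$, with $V_j$ independent and
uniformly distributed in $[0,1/2]$. A given nontrivial integer combination of
these frequencies has modulus less than $h$ with probability at most $4h$. There
are $O(N^q)$ combinations $\sum_{|j|\leq N}k_j\omega_j$ with $\sum|k_j|\leq q$. By
the Borel--Cantelli lemma we can fix $V$ so that, for each $q$ and all large $N$,
all the nontrivial ones have modulus at least $N^{-q-2}$. Now set
$\omega_{-2}:=-2\omega_1$.

Condition F.1 holds with $\beta=2$. Condition F.2 holds because eliminating
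$\omega_{-2}$ at most doubles the length of a combination. Condition F.3 holds
with one-point clusters, $\delta=1$ and $C_3=1/2$. The frequencies are all
different, so (NR.1) of \cite{BFM} holds. Moreover $k_1-2k_{-2}\neq0$ whenever
$k_1,k_{-2}\in\{0,\pm1\}$ are not both zero. Hence no combination of different
frequencies with coefficients $\pm1$ vanishes.

Take $P:=u_1^2u_{-2}+\bar u_1^2\bar u_{-2}\in\cP$. If $x(t)$ is real and
$\dot x=2x^2$, then
\[
u_1=\sqrt2\,x\,e^{\im\omega_1t}\ ,\qquad
u_{-2}=\im\,x\,e^{-2\im\omega_1t}\ ,\qquad u_j=0\ \text{ otherwise,}
\]
solves \eqref{Cauchy}. For $x(0)>0$ this solution blows up at time
$1/(2x(0))\simeq\epsilon^{-1}$.

\end{document}
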